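\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nab}{\nabla}
\newcommand{\eJ}{\mathrm{e}_{\mathrm{Jel}}}
\newcommand{\de}{\delta^{(\eta)}}
\DeclareMathOperator{\dv}{div}

\title[Coulomb and Riesz crystallization without screening]{Coulomb and Riesz crystallization from the Cohn-Kumar conjecture, without screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petrache and Serfaty showed that a lattice satisfying the Cohn-Kumar conjecture also minimizes the periodic, jellium and renormalized energies for Coulomb and Riesz interactions. For the last two energies their proof depends on a reduction to periodic configurations, obtained by screening. This note gives a short self-contained proof that needs no such reduction. We split the kernel as in Ewald summation, discard the long-range part, which has a sign, and compare the short-range parts one Gaussian at a time. For the renormalized energy this is done by testing the electric field against one explicit function.
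\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Cohn-Kumar conjecture and the question}
Let $\Gamma\subset\R^d$ be a lattice and let $\C=\{a_1,\dots,a_N\}+\Gamma$ be a periodic configuration, the $a_i$ being distinct modulo $\Gamma$. For a rapidly decaying interaction $p$, its energy per point is
\begin{equation}\label{Ep}
E_p(\C):=\frac1N\sum_{i=1}^N\ \sum_{x\in\C\setminus\{a_i\}}p(x-a_i).
\end{equation}
The definition extends to general configurations by taking the lower limit of the energy per point in large balls. We write $\Lambda_0$ for the triangular, $E_8$ or Leech lattice, according as $d=2$, $8$ or $24$, scaled to covolume $1$.

\begin{conj}[Cohn-Kumar \cite{ck}]\label{conj}
If $p(x)$ is a completely monotone function of $|x|^2$, then no configuration of density $1$ has a lower $p$-energy than $\Lambda_0$.
\end{conj}

\begin{theo}[Cohn-Kumar-Miller-Radchenko-Viazovska \cite{ckmrv}]\label{thck}
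Conjecture \ref{conj} holds for $d=8$ and $d=24$.
\end{theo}

A proof for $d=2$ has been announced in \cite{oai}; we do not rely on it. We use only a special case of the conjecture, which makes sense for any lattice $\Lambda\subset\R^d$ of covolume $1$:
\begin{equation}\label{CK}\tag{CK}
E_p(\C)\ge E_p(\Lambda)\quad\text{for all centered Gaussians $p$ and all periodic $\C$ of density $1$.}
\end{equation}

The question is what \eqref{CK} implies for the long-range kernels
\[
g(x):=|x|^{-s}\quad(0<s<d),\qquad g(x):=-\log|x|\quad(s=0),
\]
for which \eqref{Ep} diverges. Petrache and Serfaty answered it in \cite[Theorem 2]{ps2}. Our purpose is to give a simpler proof of their theorem.

\subsection{Coulomb and Riesz energies: definitions and earlier work}
The divergence is cured by a uniform background of opposite charge, which can be introduced in three ways. Our normalizations differ from those of \cite{ps2} by positive factors, chosen so that the three minima coincide. Throughout, $\Lambda$ has covolume $1$, $\alpha:=\frac{d-s}2$ and $K_R:=[-\frac R2,\frac R2]^d$.

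The first way is to work on a torus. For $N=n^d$, let $G_{n\Lambda}$ be the mean-zero solution of $(-\Delta)^\alpha G_{n\Lambda}=C_{d,s}(\delta_0-\frac1N)$ on $\R^d/n\Lambda$, where $C_{d,s}>0$ is such that $G_{n\Lambda}-g$ is continuous at $0$. The \emph{periodic energy} is
\begin{equation}\label{defper}
\mathcal W_{n\Lambda}(a_1,\dots,a_N):=\frac1N\sum_{i\ne j}G_{n\Lambda}(a_i-a_j)+M_{n\Lambda},\qquad M_{n\Lambda}:=\lim_{x\to0}(G_{n\Lambda}-g)(x).
\end{equation}
It is $+\infty$ if two points coincide. The number $M_\Lambda$ is the Madelung constant of $\Lambda$.

The second way is to work in a box. For a kernel $f$, points $a=(a_1,\dots,a_N)$ and a bounded set $\Omega$ of volume $N$, put
\[
J_f(a,\Omega):=\sum_{i\ne j}f(a_i-a_j)-2\sum_i\int_\Omega f(a_i-x)\,dx+\iint_{\Omega\times\Omega}f(x-x')\,dx\,dx'.
\]
The \emph{jellium energy} is
\begin{equation}\label{defjel}
\eJ:=\lim_{N=R^d\to\infty}\frac1N\min_{a\in (K_R)^N}J_g(a,K_R).
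\end{equation}

The third way, available for $s\ge d-2$, is the \emph{renormalized energy} $\W$ of \cite{rs,ps1}, which goes back to \cite{ss}. It assigns to an arbitrary infinite configuration the energy per unit volume of its electric field, with the self-energy of the points removed. The definition is in Appendix \ref{app}.

\medskip

In \cite{ps2}, the periodic problem is solved in a few lines by writing $G_{n\Lambda}$ as an integral of heat kernels. The two other problems are then reduced to it through the identities
\begin{equation}\label{red}
\min\W=\lim_{n\to\infty}\min\mathcal W_{n\Lambda}=\eJ,
\end{equation}
and this is where the difficulty lies. The first identity comes from the screening constructions of \cite{ss,rs,ps1}, which modify a field near the boundary of a large box so that it can be periodized at negligible cost. They occupy a large part of \cite{ps1}. The second identity is proved in \cite{cp}, and by shorter arguments in \cite{lls,lau}. The recent planar results follow the same route: \cite{oai} constructs periodic approximations of the field and quotes \cite{lls,lau}, and \cite{ms2} quotes the periodic approximation of \cite{ps1}.

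We will not use \eqref{red}. Instead we bound each energy from below directly, by means of Ewald's splitting \cite{ewald}. For $X$ in $\R^d$ or $\R^{d+1}$, let
\[
p_t(X):=\kappa_s\,t^{-1-\frac s2}e^{-|X|^2/4t},\qquad b_t:=\int_{\R^d}p_t=\kappa_s(4\pi)^{\frac d2}t^{\alpha-1},
\]
where $\kappa_s:=1/(2^s\Gamma(\frac s2))$ for $s>0$ and $\kappa_0:=\frac12$. We abbreviate $E_{p_t}$ to $E_t$. For $T>0$, the short-range and smooth parts of $g$ are
\begin{equation}\label{split}
F_T:=\int_0^Tp_t\,dt,\qquad S_T:=g-F_T,\qquad\text{and we set}\quad B_T:=\int_{\R^d}F_T=\int_0^Tb_t\,dt .
\end{equation}

\begin{lem}\label{lem1}
Let $0\le s<d$ and $T>0$. The function $S_T$ is smooth, and
\begin{equation}\label{ST}
S_T(X)=S_T(0)-\int_T^\infty\big(p_t(0)-p_t(X)\big)\,dt\le S_T(0).
\end{equation}
If $a_1,\dots,a_N$ are $N=n^d$ distinct points of $\R^d/n\Lambda$ and $\C=\{a_1,\dots,a_N\}+n\Lambda$, then
\begin{equation}\label{ewald}
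\mathcal W_{n\Lambda}(a_1,\dots,a_N)=\int_0^TE_t(\C)\,dt-B_T-S_T(0)+\int_T^\infty\big(E_t(\C)+p_t(0)-b_t\big)\,dt,
\end{equation}
with convergent integrals. In particular, taking $n=1$,
\begin{equation}\label{eT}
M_\Lambda=\lim_{T\to\infty}e_T,\qquad\text{where}\quad e_T:=\int_0^TE_t(\Lambda)\,dt-B_T-S_T(0).
\end{equation}
\end{lem}

By \eqref{eT}, it is enough to bound the energies below by $e_T$ for each fixed $T$. This is a short-range problem, in which boundary effects are harmless, so nothing needs to be screened.

\subsection{Result}

\begin{theo}\label{main}
Let $\Lambda\subset\R^d$ be a lattice of covolume $1$ satisfying \eqref{CK}, and let $0\le s<d$.
\begin{enumerate}
\item[(i)] For every $n\ge1$, the minimum of $\mathcal W_{n\Lambda}$ is $M_\Lambda$, and it is achieved by the points of $\Lambda/n\Lambda$.
\item[(ii)] If $s>d-4$, the limit \eqref{defjel} exists and $\eJ=M_\Lambda$. It is achieved asymptotically by configurations that agree with $\Lambda$ in $K_R$ outside a boundary layer of bounded width.
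\item[(iii)] If $s\ge d-2$, then $\min\W=\W(\Lambda)=M_\Lambda$.
\end{enumerate}
\end{theo}

For $\Lambda=\Lambda_0$ this contains \cite[Theorem 2]{ps2}, where (ii) is stated for $s\ge d-2$. With Theorem \ref{thck} it gives the following.

\begin{coro}
Statements {\rm(i)--(iii)} hold for the $E_8$ and Leech lattices. They hold for the triangular lattice if Conjecture \ref{conj} is true for $d=2$.
\end{coro}

The proof uses Poisson summation, integration by parts and Fatou's lemma. It needs no separation of points, existence of minimizers of $\W$ or elliptic regularity. Several of its ingredients are borrowed. Lemma \ref{lem1} is a form of Ewald summation (see \cite{hss}), and the proof of (i) is that of \cite{ps2}. Discarding the energy of smeared charges goes back to Onsager \cite{ons} and to Lieb and Narnhofer \cite{ln}, and truncating $g$ in an integral over scales is used in \cite{hrs}. The upper bound in (ii) combines the classical decomposition into neutral cells (see \cite{lewin}) with a standard averaging argument. Bounding a field energy from below by a comparison potential is also classical. It is used on tori in \cite{ms1,ms2}, with potentials built on Voronoi cells.

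What we add is a comparison potential which turns the energy of an arbitrary field into Gaussian pair energies. The computation resembles the comparison of two truncation radii in \cite[Lemma 2.3]{ps1}, with the larger sphere replaced by a Gaussian cloud.

\section{Proofs}

\subsection{Proof of Lemma \ref{lem1}}
The substitution $r=|X|^2/4t$ shows that $\nab g=\int_0^\infty\nab p_t\,dt$ away from the origin, also for $s=0$. Hence $\nab S_T=\int_T^\infty\nab p_t\,dt$, which is smooth everywhere, and \eqref{ST} follows.

By Poisson summation,
\begin{equation}\label{Phi}
\Phi_t(x):=\sum_{v\in n\Lambda}p_t(x-v)-\frac{b_t}N=\frac{b_t}N\sum_{\xi\in(n\Lambda)^*\setminus\{0\}}e^{-4\pi^2t|\xi|^2}e^{2i\pi\xi\cdot x}.
\end{equation}
So $\Phi_t$ and its derivatives decay exponentially as $t\to\infty$. Moreover $\|\Phi_t\|_{L^1}\le2b_t$ on the torus, so $G:=\int_0^\infty\Phi_t\,dt$ converges in $L^1$. It has mean zero, and its other Fourier coefficients are $\kappa_s(4\pi)^{d/2}\Gamma(\alpha)N^{-1}|2\pi\xi|^{-2\alpha}$. The function
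\begin{equation}\label{Greg}
G-g=\int_0^T(\Phi_t-p_t)\,dt-S_T+\int_T^\infty\Phi_t\,dt
\end{equation}
is continuous at $0$, hence $G=G_{n\Lambda}$. Inserting this in \eqref{defper} and using
\[
\frac1N\sum_{i\ne j}\Phi_t(a_i-a_j)+\Phi_t(0)=E_t(\C)+p_t(0)-b_t
\]
gives \eqref{ewald}. For $n=1$ the left side of \eqref{ewald} is $M_\Lambda$, and letting $T\to\infty$ gives \eqref{eT}. \qed

\subsection{The Gaussian inequality for finite sets}

\begin{lem}\label{lem2}
Assume \eqref{CK}. Along a sequence $R\to\infty$, let $a_1,\dots,a_N$ be points of $K_R$, not necessarily distinct, with $N/R^d\to1$. Then for every measurable $I\subset(0,\infty)$,
\[
\liminf_{R\to\infty}\frac1N\sum_{i\ne j}\int_Ip_t(a_i-a_j)\,dt\ge\int_IE_t(\Lambda)\,dt.
\]
\end{lem}

\begin{proof}
By Fatou's lemma it suffices to treat a single $p_t$, and by continuity we may then assume the points distinct. Let $\C:=\{a_1,\dots,a_N\}+(R+\sqrt R)\mathbb Z^d$ and $r:=N^{1/d}/(R+\sqrt R)$. Then $r\to1$ and $r\C$ has density $1$, so \eqref{CK} gives
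\[
E_t(\C)=r^{2+s}E_{r^2t}(r\C)\ge r^{2+s}E_{r^2t}(\Lambda)\longrightarrow E_t(\Lambda).
\]
The copy of $K_R$ indexed by $z\in\mathbb Z^d\setminus\{0\}$ is at distance at least $\sqrt R\,|z|_\infty$ from $K_R$. These copies therefore contribute at most $C_tN\sum_{z\ne0}e^{-R|z|_\infty^2/4t}=o(1)$ to $E_t(\C)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i) and (ii)}
Subtracting from \eqref{ewald} the same formula for $n=1$, we find
\[
\mathcal W_{n\Lambda}(a_1,\dots,a_N)-M_\Lambda=\int_0^\infty\big(E_t(\C)-E_t(\Lambda)\big)\,dt\ge0,
\]
with equality for $\C=\Lambda$. This proves (i).

For (ii), let $\mu:=\sum_i\delta_{a_i}-\mathbf 1_\Omega\,dx$ with $|\Omega|=N$. By \eqref{split},
\begin{equation}\label{Jsplit}
J_g(a,\Omega)=J_{F_T}(a,\Omega)-NS_T(0)+\iint S_T(x-x')\,d\mu(x)\,d\mu(x').
\end{equation}

\emph{Lower bound.} Take $\Omega=K_R$. Since $\mu$ has total mass $0$ and Gaussians are positive definite, \eqref{ST} shows that the last term of \eqref{Jsplit} is nonnegative. Since $F_T$ is nonnegative and integrable,
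\[
J_{F_T}(a,K_R)\ge\sum_{i\ne j}F_T(a_i-a_j)-2NB_T+NB_T-o(N).
\]
Lemma \ref{lem2} with $I=(0,T)$ gives $\liminf\frac1N\min J_g\ge e_T$, and $e_T\to M_\Lambda$ as $T\to\infty$.

\smallskip
\emph{Upper bound.} Let $Q$ be a fundamental parallelepiped of $\Lambda$ centered at $0$, and set
\[
A:=\{v\in\Lambda:\ v+Q\subset K_R\},\qquad\Omega:=A+Q,\qquad\Omega':=K_R\setminus\Omega.
\]
The volume of $\Omega'$ is the integer $N'=N-|A|=O(R^{d-1})$. If $N'>0$, complete $A$ with $N'$ independent uniform points of $\Omega'$. The cross terms between the two neutral systems have mean zero, so the expected energy is $J_g(A,\Omega)-\frac1{N'}\iint_{\Omega'\times\Omega'}g$. As $-g\le\log(\sqrt d\,R)$ on $K_R-K_R$, some configuration in $K_R$ has energy at most $J_g(A,\Omega)+o(N)$.

We apply \eqref{Jsplit} to $(A,\Omega)$, with $T\ge1$. Since $F_T$ has Gaussian decay and $\Omega$ differs from $K_R$ by a layer of bounded width,
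\[
J_{F_T}(A,\Omega)-|A|S_T(0)=Ne_T+o(N).
\]
Here $\mu=\sum_{v\in A}\sigma(\cdot-v)$ with $\sigma:=\delta_0-\mathbf 1_Q\,dx$. The even measure $\sigma$ annihilates affine functions, so $\sigma*\sigma$ annihilates polynomials of degree at most $3$. By \eqref{ST},
\[
|D^4S_T(x)|\le C\int_T^\infty t^{-3-\frac s2}e^{-|x|^2/8t}\,dt\le C(T+|x|^2)^{-2-\frac s2}.
\]
By Taylor's formula and $s>d-4$, the last term of \eqref{Jsplit} is thus at most
\[
N\sum_{v\in\Lambda}|(S_T*\sigma*\sigma)(v)|\le CN\sum_{v\in\Lambda}(T+|v|^2)^{-2-\frac s2}\le CNT^{\frac{d-s-4}2},
\]
with $C$ independent of $R$ and $T$. Letting $R\to\infty$ and then $T\to\infty$ gives $\limsup\frac1N\min J_g\le M_\Lambda$. \qed

\subsection{Proof of Theorem \ref{main} (iii)}
We use the notation of Appendix \ref{app}, and write $\langle u,v\rangle:=\frac1c\int_{\R^{d+k}}w\,\nab u\cdot\nab v$. Steps 1 to 4 show that $\W\ge M_\Lambda$, and Step 5 that $\W(\Lambda)\le M_\Lambda$.

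\medskip
\emph{Step 1: Gaussian clouds.} Since $d+k+\gamma=s+2$, we have $\dv(w\nab p_t)=w\,\partial_tp_t$. Integrating over $t>T$ gives
\begin{equation}\label{LF}
\cL S_T=\rho_T:=c^{-1}w\,p_T\,dX,\qquad \cL F_T=\delta_0-\rho_T .
\end{equation}
As $F_T$ has Gaussian decay, $\rho_T$ is a probability measure. For $z\in\R^d$, completing the square gives $p_t(X-z)p_T(X)=p_{t+T}(z)p_{t'}(X-z')$ with $t'=\frac{tT}{t+T}$ and $z'=\frac{Tz}{t+T}\in\R^d$. Since $w$ depends only on $y$, it follows that
\begin{equation}\label{semi}
\int p_t(X-z)\,d\rho_T(X)=p_{t+T}(z),\qquad\text{hence}\qquad\int F_T(X-z)\,d\rho_T(X)=(S_T-S_{2T})(z).
\end{equation}

Fix $0<\tau<T$, and let $\eta$ be so small that $g(\eta)\ge S_\tau(0)$. Define
\[
U:=F_T-f_\eta=\min(g,g(\eta))-S_T,\qquad\psi(y):=\int_{\R^d}U(x,y)\,dx .
\]
We regard $\psi$ as a function on $\R^{d+k}$; it is a constant in the Coulomb case $k=0$. Both functions are Lipschitz, and they and their gradients have Gaussian decay, in $X$ for $U$ and in $y$ for $\psi$. For $|X|<\eta$ we have $F_\tau-f_\eta=g(\eta)-S_\tau\ge0$ by \eqref{ST}. Therefore
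\begin{equation}\label{U}
\int_\tau^Tp_t\,dt\le U\le F_T,\qquad0\le\psi\le B_T,\qquad\cL U=\de_0-\rho_T .
\end{equation}
Two quantities will appear in the energy: the pair interaction $V$ on $\R^d$ and the constant $\beta$ given by
\begin{align*}
V(z)&:=\int U(X-z)\,d(\de_0+\rho_T)(X),\\
\beta&:=\int\psi\,d(\de_0-\rho_T)=\langle U,\psi\rangle=\frac1c\int_{\R^k}w\,|\nab\psi|^2\,dy .
\end{align*}
The last two equalities follow from \eqref{U} and Fubini's theorem.

Since $\de_0$ is even and carried by $\{|X|=\eta\}$, Jensen's inequality gives $\int p_t(X-z)\,d\de_0\ge e^{-\eta^2/4t}p_t(z)$. Together with \eqref{semi} and \eqref{U}, this yields for all $z\in\R^d$
\begin{equation}\label{Vlow}
V(z)\ge e^{-\eta^2/4\tau}\int_Ip_t(z)\,dt,\qquad I:=[\tau,T]\cup[T+\tau,2T].
\end{equation}
We also claim that, as $\eta\to0$,
\begin{equation}\label{limits}
V(0)=g(\eta)-S_{2T}(0)+o(1),\qquad\beta=2B_T-B_{2T}+o(1).
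\end{equation}
Indeed, $U=g(\eta)-S_T(0)+o(1)$ on $\{|X|=\eta\}$, while $\int U\,d\rho_T\to(S_T-S_{2T})(0)$ by \eqref{semi} and dominated convergence. Next, since $\int_{\R^d}f_\eta\to0$, the function $\psi$ converges uniformly to
\[
\psi_0(y):=\int_{\R^d}F_T(x,y)\,dx=\int_0^Tb_t\,e^{-|y|^2/4t}\,dt .
\]
This function is continuous, $\psi_0(0)=B_T$, and integrating \eqref{semi} in $z$ gives $\int\psi_0\,d\rho_T=B_{2T}-B_T$.

\medskip
\emph{Step 2: the density is $1$.} Let $h$ be compatible with a configuration $\C$, and let $\nu:=\sum_{a\in\C}\de_a$. We look for a lower bound on $\ell:=\liminf_{R\to\infty}R^{-d}D_R$, where $D_R=D_R(h,\eta)$. We may assume $\ell<\infty$, and we restrict $R$ to a sequence along which $R^{-d}D_R\to\ell$. The equation $\cL h_\eta=\nu-m$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{dual}
\Big|\int\phi\,d(\nu-m)\Big|\le D_R^{1/2}\langle\phi,\phi\rangle^{1/2},\qquad\text{hence}\qquad D_R\ge2\int\phi\,d(\nu-m)-\langle\phi,\phi\rangle,
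\end{equation}
for smooth $\phi$ compactly supported in the interior of $K_R\times\R^k$. By mollification, the same holds for Lipschitz $\phi$.

Take $\phi=\theta(\cdot/R)$, with $\theta$ smooth and compactly supported in the interior of $K_1\times\R^k$. Then $\langle\phi,\phi\rangle=R^s\langle\theta,\theta\rangle$, and since $s<d$,
\begin{equation}\label{dens}
\int\theta(X/R)\,d\nu=R^d\int\theta\,dm+O(R^{\frac{d+s}2})=R^d\int\theta\,dm+o(R^d).
\end{equation}
Fix $\lambda\in(0,1)$, and let $a_1,\dots,a_N$ be the points of $\C$ in $K_{\lambda R}$, listed with multiplicity. Applying \eqref{dens} to smooth approximations of the indicator of $K_\lambda$ from inside and from outside, we get $N=(\lambda R)^d+o(R^d)$.

\medskip
\emph{Step 3: the test function.} Choose $\theta$ as above, with $0\le\theta\le1$ and $\theta=1$ near $K_\lambda\times\{0\}$. We apply \eqref{dual} to
\[
\phi:=\chi\,(u-\psi),\qquad\text{where}\quad\chi:=\theta(\cdot/R),\qquad u:=\sum_{i=1}^NU(\cdot-a_i).
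\]
Because $U\ge0$, the charges outside $K_{\lambda R}$ can be dropped from $\int\chi u\,d\nu$, however they are arranged. For large $R$, using \eqref{U} and Step 2, we thus have
\begin{gather*}
\int\chi u\,d\nu\ge\sum_{i,j}\int U(\cdot-a_i)\,d\de_{a_j},\qquad\int\chi\psi\,d\nu\le B_T\int\chi\,d\nu\le B_TR^d+o(R^d),\\
\int\chi(u-\psi)\,dm\le\psi(0)\big(N-(\lambda R)^d\big)=o(R^d).
\end{gather*}

We turn to $\langle\phi,\phi\rangle$. The distance from the $a_i$ to $\{\chi\ne1\}$ is at least a constant times $R$, and $N=O(R^d)$. By the Gaussian decay of $U$ and by \eqref{U},
\begin{gather*}
\langle\chi u,\chi u\rangle=\langle u,u\rangle+o(1)=\sum_{i,j}\int U(\cdot-a_i)\,d\big(\de_{a_j}-\rho_T(\cdot-a_j)\big)+o(1),\\
\langle\chi u,\chi\psi\rangle=\langle u,\psi\rangle+o(1)=N\beta+o(1).
\end{gather*}
Finally, $\frac1c\int w\chi^2|\nab\psi|^2\le\beta R^d$ and $\int w\psi^2|\nab\chi|^2=O(R^{d-2})$, so that
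\[
\langle\chi\psi,\chi\psi\rangle\le\beta R^d+O(R^{d-1}).
\]
Inserting these six estimates in \eqref{dual}, we obtain
\begin{equation}\label{key}
D_R\ge\sum_{i,j=1}^NV(a_i-a_j)-2B_TR^d+2N\beta-\beta R^d-o(R^d).
\end{equation}

\medskip
\emph{Step 4: conclusion of the lower bound.} The diagonal terms in \eqref{key} add up to $NV(0)$. To the others we apply \eqref{Vlow} and Lemma \ref{lem2} in $K_{\lambda R}$. Dividing by $R^d$, and letting $R\to\infty$ and then $\lambda\to1$, we find
\[
\ell\ge V(0)+e^{-\eta^2/4\tau}\int_IE_t(\Lambda)\,dt-2B_T+\beta .
\]
We subtract $g(\eta)$ and let $\eta\to0$. By \eqref{limits}, and since $h$ is arbitrary,
\[
\W(\C)\ge\int_IE_t(\Lambda)\,dt-B_{2T}-S_{2T}(0).
\]
As $\tau\to0$ the right side tends to $e_{2T}$. Letting $T\to\infty$ gives $\W(\C)\ge M_\Lambda$.

\medskip
\emph{Step 5: the energy of the lattice.} With $\Phi_t$ as in \eqref{Phi} for $n=1$, let
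\[
h(x,y):=\int_0^\infty e^{-|y|^2/4t}\Phi_t(x)\,dt=\sum_{v\in\Lambda}F_T(X-v)-\psi_0(y)+\int_T^\infty e^{-|y|^2/4t}\Phi_t(x)\,dt .
\]
By \eqref{LF}, applying $\cL$ to the first two terms on the right gives $\sum_v\delta_v-m-c^{-1}we^{-|y|^2/4T}\Phi_T$. Letting $T\to\infty$, we see that $h$ is compatible with $\Lambda$. It is $\Lambda$-periodic, $h(\cdot,0)=G_\Lambda$ has mean zero, and as in \eqref{Greg}, $h-g$ is continuous at $0$ with value $M_\Lambda$.

The function $h_\eta$ is continuous and $h_\eta+\psi_0$ is Lipschitz. If $k=1$, then $|\psi_0'|\le C|y|^{-\gamma}$, and $h$ and $\nab h$ decay exponentially as $|y|\to\infty$. Since $|\gamma|<1$, $h_\eta$ has finite energy on $(\R^d/\Lambda)\times\R^k$, and we may test its equation there against $h_\eta$ itself. With $Q$ a fundamental cell and $\eta\to0$, this gives
\[
\lim_{R\to\infty}\frac{D_R(h,\eta)}{R^d}=\int h_\eta\,d\de_0-\int_Qh_\eta(x,0)\,dx=g(\eta)+M_\Lambda+o(1)+\int_{\R^d}f_\eta .
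\]
The last integral tends to $0$, so $\W(\Lambda)\le M_\Lambda$. \qed

\appendix
\section{Definition of $\W$}\label{app}
We follow \cite[Sections 1.2 and 1.3]{ps1}, which uses the extension of Caffarelli and Silvestre \cite{cs}. Let $\max(d-2,0)\le s<d$. Put $k=\gamma=0$ if $s=d-2$, and otherwise $k=1$ and $\gamma=s-d+1\in(-1,1)$. Points of $\R^{d+k}$ are written $X=(x,y)$, we identify $\R^d$ with $\R^d\times\{0\}$, and $m$ denotes Lebesgue measure on this subspace. Let $w:=|y|^\gamma$, with $w:=1$ if $k=0$. We extend $g$ radially to $\R^{d+k}$ and write $g(\eta)$ for its value on $\{|X|=\eta\}$. There is a constant $c=c_{d,s}>0$ such that
\[
\cL:=-\frac1c\dv(w\nab\,\cdot\,)\qquad\text{satisfies}\qquad\cL g=\delta_0 .
\]
For $0<\eta<1$, let $f_\eta:=(g-g(\eta))_+$. Then $\cL f_\eta=\delta_0-\de_0$, where $\de_0$ is the probability measure on $\{|X|=\eta\}$ proportional to $w$ times the surface measure. Its translate by $a\in\R^d$ is $\de_a$.

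Let $\C\subset\R^d$ be locally finite, with multiplicities allowed. A function $h$ with $w\nab h\in L^1_{\rm loc}$ is \emph{compatible} with $\C$ if $\cL h=\sum_{a\in\C}\delta_a-m$. In that case $h_\eta:=h-\sum_{a\in\C}f_\eta(\cdot-a)$ solves $\cL h_\eta=\sum_{a\in\C}\de_a-m$. We set
\begin{gather}
D_R(h,\eta):=\frac1c\int_{K_R\times\R^k}w\,|\nab h_\eta|^2,\notag\\
\W(\C):=\inf_{h\ \text{compatible}}\ \liminf_{\eta\to0}\Big(\liminf_{R\to\infty}\frac{D_R(h,\eta)}{R^d}-g(\eta)\Big).\label{defW}
\end{gather}

The definition in \cite{ps1} has an upper limit in $R$, which can only increase the energy. Since both limits exist for the field of Step 5, Theorem \ref{main} holds for any choice of upper or lower limits in \eqref{defW}.

The order of the limits is that of \cite{rs,ps1}, whose results are the ones invoked in \cite{ps2}. The appendix of the arXiv version of \cite{ps2} prints them in the opposite order. This cannot be meant literally, because at fixed $R$ the limit in $\eta$ is infinite unless $K_R$ is exactly neutral. The earlier planar definition of \cite{ss}, which lets $\eta\to0$ first with the help of cutoff functions, is not considered here.

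\end{document}
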